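\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\GL}{{\rm GL}}
\newcommand{\diff}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Gc}{\mathscr{G}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oN}{\mathcal{N}}
\newcommand{\oQ}{\mathcal{Q}}
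\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of the Berry-Esseen bound with targets and the LLT]{A short proof of the Berry-Esseen bound with targets and the Local Limit Theorem for products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be a product of $n$ independent matrices in $\GL_d(\R)$ whose common law has an exponential moment and is proximal and strongly irreducible. Dinh, Kaufmann and Wu proved an optimal Berry-Esseen bound with targets and a Local Limit Theorem for
$$\sigma(S_n,x)+u(S_nx),$$
where $\sigma$ is the norm cocycle and $u$ is an admissible, possibly singular, function on $\P^{d-1}$. This covers the coefficients of $S_n$.

We deduce both theorems, in full, from one estimate for a characteristic function. The estimate comes from truncating $u$ and moving it into the test function of the transfer operator. No partition of unity and no modified smoothing inequality are needed. The only input on random matrices is Le Page's spectral theory.
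\end{abstract}

\maketitle

\section{Introduction}

Let $g_1,g_2,\ldots$ be independent random elements of $G:=\GL_d(\R)$, $d\geq 2$, with the same law $\mu$, and put
$$S_n:=g_n\cdots g_1.$$
The effect of $S_n$ on a non-zero vector $v$ with direction $x=[v]\in\P^{d-1}$ is described by the new direction $S_nx$ and by the value $\sigma(S_n,x)$ of the \textit{norm cocycle}
$$\sigma(g,x):=\log\frac{\norm{gv}}{\norm v}.$$

This note concerns the random variables $\sigma(S_n,x)+u(S_nx)$, where $u:\P^{d-1}\to[-\infty,\infty]$ lies in one of the classes $\Lc(\eta_*,\alpha_*,A_*)$ of \textit{admissible functions} introduced by Dinh, Kaufmann and Wu \cite{DKW:targets}, see Definition \ref{def:admissible}. The basic examples are $u=0$ and the logarithm of the distance to a hyperplane $H=\P(\ker f)$, where $f$ is a non-zero linear form. The second one gives the coefficients of $S_n$, because
$$\log\frac{|f(S_nv)|}{\norm f\,\norm v}=\sigma(S_n,x)+\log d(S_nx,H).$$

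We work under the usual hypotheses. The measure $\mu$ has a \textit{finite exponential moment}: the function $\max(\norm g,\norm{g^{-1}})^\varepsilon$ is $\mu$-integrable for some $\varepsilon>0$. The closed semigroup $\Gamma_\mu$ generated by its support is \textit{proximal}: one of its elements has a simple eigenvalue exceeding all the others in modulus. It is also \textit{strongly irreducible}: no finite union of non-zero proper subspaces of $\R^d$ is $\Gamma_\mu$-invariant. The Markov chain $S_nx$ then has a unique stationary probability measure $\nu$. If $\gamma:=\lim \frac1n\E(\log\norm{S_n})$ is the first Lyapunov exponent, then $(\sigma(S_n,x)-n\gamma)/\sqrt n$ converges in law to a normal distribution $\Nc(0;\varrho^2)$ with $\varrho>0$. See \cite{BQ,BL,LePage} for these facts.

Our purpose is to give short proofs of the two main theorems of \cite{DKW:targets}. In the statements, test functions are given the value $0$ when their real argument is $\pm\infty$. We write $\psi_J:=\mathbf 1_J\cdot\psi$, and $\Cc^\alpha(\P^{d-1})$ is the space of $\alpha$-H\"older functions.

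\begin{mainthm}[Berry-Esseen bound with targets]\label{thm:BE}
Suppose that $\mu$ has a finite exponential moment and $\Gamma_\mu$ is proximal and strongly irreducible. Given $\eta_*,A_*>0$ and $\alpha_*,\alpha\in(0,1]$, there is $C>0$ such that
\begin{multline*}
\bigg|\E\Big(\psi_J\Big(\frac{\sigma(S_n,x)+u(S_nx)-n\gamma}{\sqrt n}\Big)\varphi(S_nx)\Big)-\frac1{\sqrt{2\pi}\,\varrho}\int_{\P^{d-1}}\varphi\,\diff\nu\int_Je^{-\frac{s^2}{2\varrho^2}}\psi(s)\,\diff s\bigg|\\
\leq\frac C{\sqrt n}\big(\norm\psi_\infty+\norm{\psi'}_{L^1}\big)\norm\varphi_{\Cc^\alpha}
\end{multline*}
for all $n\geq1$, $x\in\P^{d-1}$, $u\in\Lc(\eta_*,\alpha_*,A_*)$, $\varphi\in\Cc^\alpha(\P^{d-1})$, all intervals $J\subset\R$ and all absolutely continuous functions $\psi$ on $\R$ with $\psi'\in L^1(\R)$.
\end{mainthm}

This contains \cite[Theorem A]{DKW:targets}, which is stated for some $\alpha\leq\alpha_*$ and with $\norm{\psi'}_\infty$ added to the norm of $\psi$. For $\psi=\mathbf 1$ and $u=0$, the bound is due to Le Page \cite{LePage} when $\varphi=\mathbf 1$ and to Xiao-Grama-Liu \cite{XGL:cocycle} for general $\varphi$. For the coefficients, the rate $1/\sqrt n$ was obtained by Dinh-Kaufmann-Wu \cite{DKW:coeff}, and a version with targets is in \cite{XGL:coeff}. More recently, Cai-Shao-Xiao-Zhang \cite{CSXZ} reached this rate under a third moment, and Barrientos-Malicet \cite{BM} did so without irreducibility. Their bounds concern $\sigma(S_n,x)$ and $\log\norm{S_n}$, with no singular term $u$.

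The second theorem is the local counterpart of the first.

\begin{mainthm}[Local Limit Theorem]\label{thm:LLT}
Let $\mu,\eta_*,\alpha_*,A_*$ be as in Theorem \ref{thm:BE}, and let $\Phi$ be a compactly supported continuous function on $\R\times\P^{d-1}$. Then
$$\sqrt{2\pi n}\,\varrho\,\E\Big(\Phi\big(t+\sigma(S_n,x)+u(S_nx)-n\gamma,\,S_nx\big)\Big)-e^{-\frac{t^2}{2\varrho^2n}}\int_{\R\times\P^{d-1}}\Phi(s,w)\,\diff s\,\diff\nu(w)$$
tends to $0$ as $n\to\infty$, uniformly in $t\in\R$, $x\in\P^{d-1}$ and $u\in\Lc(\eta_*,\alpha_*,A_*)$.
\end{mainthm}

This contains \cite[Theorem B]{DKW:targets}. Earlier cases are in \cite{LePage,BQ,GQX,DKW:coeff}. We do not discuss the variant with moderate deviations that is sketched in the last section of \cite{DKW:targets}.

\medskip

The existing proofs have to overcome two obstacles. The first is the singularity of $u$. In the present generality, all the proofs known to us handle it with a partition of unity along the level sets of $u$. They freeze $u$ on each piece, bound the resulting errors from above and below, and sum over the pieces, see \cite{DKW:coeff,DKW:targets,XGL:coeff,XGL:edgeworth,XGL:moderate}. The second obstacle is the target $\varphi$, which produces terms that are singular at the origin in the smoothing integral. These are treated by contour integration in \cite{XGL:cocycle} and by a principal value version of Esseen's inequality in \cite{DKW:targets}. In the latter paper, a general $\psi$ and the Local Limit Theorem then require two further Fourier computations.

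Here we replace $u$ by its truncation $u_n$ at a height of order $\log n$, and apply the transfer operator at frequency $\xi$ to the single function
$$e^{i\xi u_n}\varphi.$$
The H\"older norm of $u_n$ is $O(\sqrt n)$, and the frequencies that matter have size $1/\sqrt n$. So \textit{this function has bounded H\"older norm in the relevant range}, and there is no need to cut it into pieces. The second obstacle disappears when the $n$-th power of the transfer operator is compared with the Gaussian factor times the $n$-th power of the Markov operator, instead of its limit: the difference vanishes at $\xi=0$. The outcome is Proposition \ref{prop:key}. Theorem \ref{thm:BE} follows from it by the textbook Esseen inequality and Fubini's theorem, and Theorem \ref{thm:LLT} by Fourier inversion and density.

Several ingredients are borrowed. The framework is the Nagaev-Guivarc'h method, in which estimates like Lemma \ref{lemma:comparison} are routine, see \cite{HH}. The logarithmic cut-off, the choice of a small H\"older exponent, the normalization by $\E(\varphi(S_nx))$ and the use of the spectral gap to control the tail of $u(S_nx)$ all occur in \cite{DKW:targets}, partly following \cite{DKW:coeff}. The functions built there from the partition of unity can be viewed as discretizations of $e^{i\xi u_n}\varphi$. For positive matrices, where the walk stays away from the singular set, Xiao-Grama-Liu \cite{XGL:positive} multiply the test function by $e^{i\xi u}$ in order to study the coefficients. The use of a positive function with compactly supported Fourier transform in Section \ref{sec:LLT} goes back at least to Breiman \cite[Chapter 10]{Breiman}.

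\medskip

\noindent\textbf{Notations.} We write $\mathbf P$ for the probability, $\E$ for the expectation and $\nu(\varphi)$ for $\int\varphi\,\diff\nu$. The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\mu,\eta_*,\alpha_*,A_*,\alpha$ and on the bound $T$ for the frequencies. They never depend on $n,x,u,\xi,t$ or on an interval.

\section{Preliminary results}\label{sec:prelim}

The hypotheses of Theorem \ref{thm:BE} on $\mu$ are in force from now on. Apart from basic analysis, the proofs use two quoted results, Theorem \ref{thm:LePage} and Lemma \ref{lemma:Esseen}. Both are classical, and neither involves $u$.

\subsection{The Markov operator and its perturbations}

The distance $d(w,w')$ between two points of $\P^{d-1}$ is the sine of the angle between the corresponding lines. The space $\Cc^\alpha(\P^{d-1})$ consists of the complex-valued functions for which
$$\norm\varphi_{\Cc^\alpha}:=\norm\varphi_\infty+\sup_{w\neq w'}\frac{|\varphi(w)-\varphi(w')|}{d(w,w')^\alpha}$$
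is finite. This norm is submultiplicative. It is non-decreasing in $\alpha$, because distances are at most $1$. We use the same symbol for the operator norm.

For $\xi\in\R$, define the centered transfer operator by
$$\oP_\xi\varphi(x):=\int_Ge^{i\xi(\sigma(g,x)-\gamma)}\varphi(gx)\,\diff\mu(g).$$
Thus $\oP:=\oP_0$ is the Markov operator. Since $\sigma(g'g,x)=\sigma(g',gx)+\sigma(g,x)$, we have
\begin{equation}\label{eq:iterate}
\oP_\xi^n\varphi(x)=\E\big(e^{i\xi(\sigma(S_n,x)-n\gamma)}\varphi(S_nx)\big).
\end{equation}
The next theorem is often stated for $e^{i\gamma\xi}\oP_\xi$, which amounts to the same.

\begin{theorem}[Le Page \cite{LePage}; see also \cite{BL}, Chapter V, and \cite{BQ}]\label{thm:LePage}
There is $\alpha_0>0$ such that, for every $0<\alpha\leq\alpha_0$, the operators $\oP_\xi$ are bounded on $\Cc^\alpha(\P^{d-1})$ and have the following properties.
\begin{enumerate}
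\item[(a)] There are $\xi_0>0$, $0<\tau<1$, complex numbers $\lambda_\xi$ and bounded operators $\oN_\xi,\oQ_\xi$, depending analytically on $\xi$ in a neighborhood of $[-\xi_0,\xi_0]$, such that for $|\xi|\leq\xi_0$ and $n\geq1$,
$$\oP_\xi^n=\lambda_\xi^n\oN_\xi+\oQ_\xi^n\qquad\text{and}\qquad\norm{\oQ_\xi^n}_{\Cc^\alpha}\lesssim\tau^n.$$
Moreover, $\oN_0\varphi=\nu(\varphi)\mathbf 1$ and $\lambda_\xi=1-\frac12\varrho^2\xi^2+O(|\xi|^3)$.
\item[(b)] For every compact set $K\subset\R\setminus\{0\}$, the quantity $\sup_{\xi\in K}\norm{\oP_\xi^n}_{\Cc^\alpha}$ tends to $0$ exponentially fast as $n\to\infty$.
\end{enumerate}
\end{theorem}

Part (b) is needed only for Theorem \ref{thm:LLT}. Part (a) at $\xi=0$ gives
\begin{equation}\label{eq:gap}
\big|\oP^n\varphi(x)-\nu(\varphi)\big|\lesssim\tau^n\norm\varphi_{\Cc^\alpha}.
\end{equation}
Otherwise, we use the theorem only through the following consequence.

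\begin{lemma}\label{lemma:comparison}
Let $0<\alpha\leq\alpha_0$ and $T>0$. There is $c>0$ such that, for $|\xi|\leq T$ and $n\geq1$,
$$\big\|\oP_\xi^n-e^{-n\varrho^2\xi^2/2}\,\oP^n\big\|_{\Cc^\alpha}\lesssim|\xi|\,e^{-cn\xi^2}.$$
\end{lemma}

\begin{proof}
Put $\omega:=e^{-\varrho^2\xi^2/2}$ and $r:=e^{-\varrho^2\xi^2/4}$. Decrease $\xi_0$ so that $|\lambda_\xi|\leq r$ and $\tau\leq r^2$ for $|\xi|\leq\xi_0$. For these $\xi$, write
$$\oP_\xi^n-\omega^n\oP^n=(\lambda_\xi^n-\omega^n)\oN_\xi+\omega^n(\oN_\xi-\oN_0)+\big(\oQ_\xi^n-(\omega\oQ_0)^n\big).$$
We have $|\lambda_\xi-\omega|\lesssim|\xi|^3$, while $\oN_\xi-\oN_0$ and $\oQ_\xi-\omega\oQ_0$ have norm $O(|\xi|)$. By the identity $A^n-B^n=\sum_{j=0}^{n-1}A^j(A-B)B^{n-1-j}$, the three terms have norms $O(n|\xi|^3r^n)$, $O(|\xi|r^n)$ and $O(n\tau^n|\xi|)$ respectively. As $n\tau^n\lesssim\tau^{n/2}\leq r^n$, the total is
$$\lesssim|\xi|\,(1+n\xi^2)\,e^{-n\varrho^2\xi^2/4}\lesssim|\xi|\,e^{-n\varrho^2\xi^2/8}.$$

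For $\xi_0\leq|\xi|\leq T$, use (b) and the fact that the powers of $\oP$ are uniformly bounded. Both $\oP_\xi^n$ and $\omega^n\oP^n$ have norm $O(e^{-c'n})$ for some $c'>0$, and $e^{-c'n}\leq\xi_0^{-1}|\xi|\,e^{-c'n\xi^2/T^2}$.
\end{proof}

\subsection{Fourier transform and characteristic functions}

The Fourier transform of $h\in L^1(\R)$ is $\widehat h(\xi):=\int h(s)e^{-is\xi}\,\diff s$. The characteristic function of a finite measure $m$ on $\R$ is $\phi_m(\xi):=\int e^{is\xi}\,\diff m(s)$.

\begin{lemma}[Esseen's inequality; see \cite{Petrov}, Chapter V]\label{lemma:Esseen}
Let $m_1,m_2$ be finite positive measures on $\R$ of equal mass. Assume that $m_2$ has a continuous density bounded by $M$. Then, for every $T>0$ and every interval $I$,
$$|m_1(I)-m_2(I)|\leq C_0\Big(\int_{-T}^T\frac{|\phi_{m_1}(\xi)-\phi_{m_2}(\xi)|}{|\xi|}\,\diff\xi+\frac MT\Big),$$
where $C_0$ is an absolute constant.
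\end{lemma}

The usual statement is for $I=(-\infty,b]$. Monotone limits and differences give the other intervals.

\section{Admissible functions}\label{sec:admissible}

In this section we truncate $u$ and prove the estimate on which both theorems rest. The following definition is from \cite{DKW:targets}.

\begin{definition}\label{def:admissible}\rm
For $\eta_*,A_*>0$ and $0<\alpha_*\leq1$, the class $\Lc(\eta_*,\alpha_*,A_*)$ consists of the continuous functions $u:\P^{d-1}\to[-\infty,\infty]$ such that
\begin{equation}\label{eq:tail}
\nu\{|u|\geq s\}\leq A_*e^{-\eta_*s}\quad\text{for all }s\geq0
\end{equation}
and, whenever $u(z)$ and $u(z')$ are finite,
\begin{equation}\label{eq:holder}
|u(z)-u(z')|\leq A_*\,d(z,z')^{\alpha_*}\big(e^{\alpha_*|u(z)|}+e^{\alpha_*|u(z')|}\big).
\end{equation}
\end{definition}

For $u=\log d(\cdot,H)$, condition \eqref{eq:tail} is Guivarc'h's regularity theorem for $\nu$ \cite{Guivarch}, and \eqref{eq:holder} holds with $\alpha_*=1$ because $|\log a-\log b|\leq|a-b|(a^{-1}+b^{-1})$. This example plays no role in the proofs.

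Theorem \ref{thm:BE} becomes stronger when $\alpha$ decreases. We may therefore assume for the rest of the paper that
$$0<\alpha\leq\min(\alpha_0,\alpha_*,\eta_*/4).$$
For $u\in\Lc(\eta_*,\alpha_*,A_*)$, $x\in\P^{d-1}$ and $n\geq1$, set
$$L:=1+\eta_*^{-1}\log n,\qquad u_n:=\max\big(-L,\min(u,L)\big),\qquad Z_n:=\sigma(S_n,x)+u_n(S_nx)-n\gamma.$$

\begin{lemma}\label{lemma:truncation}
We have
$$\text{\rm(1)}\ \ \norm{u_n}_{\Cc^\alpha}\lesssim\sqrt n,\qquad\text{\rm(2)}\ \ \E|u_n(S_nx)|\lesssim1,\qquad\text{\rm(3)}\ \ \mathbf P\big(u_n(S_nx)\neq u(S_nx)\big)\lesssim\frac1n.$$
\end{lemma}

\begin{proof}
Suppose that $u_n(w)<u_n(w')$. Then $u(w)\leq u_n(w)<u_n(w')\leq u(w')$. By the intermediate value theorem, a shortest arc from $w$ to $w'$ contains points $z,z'$ with $u(z)=u_n(w)$ and $u(z')=u_n(w')$. They satisfy $d(z,z')\leq d(w,w')$. Put $\delta:=e^Ld(w,w')$. Applying \eqref{eq:holder} to $z$ and $z'$, we get
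$$|u_n(w)-u_n(w')|\leq\min(2A_*\delta^{\alpha_*},\,2L)\leq2(A_*+L)\,\delta^\alpha,$$
where the last step is checked separately for $\delta\leq1$ and $\delta>1$. Hence $\norm{u_n}_{\Cc^\alpha}\lesssim Le^{\alpha L}\lesssim Ln^{1/4}$, which gives (1).

Let $\theta:\R\to[0,\infty)$ be $1$-Lipschitz with $\theta(0)=0$. Then $\norm{\theta\circ u_n}_{\Cc^\alpha}\leq\norm{u_n}_{\Cc^\alpha}$, so (1) and \eqref{eq:gap} give
$$\E\big(\theta(u_n(S_nx))\big)=\nu(\theta\circ u_n)+O(\tau^n\sqrt n)=\nu(\theta\circ u_n)+O(1/n).$$
For $\theta(s)=|s|$, we have $\nu(\theta\circ u_n)\leq\nu(|u|)\leq A_*/\eta_*$ by \eqref{eq:tail}. This proves (2). For $\theta(s)=\max(|s|-L+1,0)$, we have $\mathbf 1_{u_n\neq u}\leq\theta\circ u_n\leq\mathbf 1_{|u|\geq L-1}$, so $\nu(\theta\circ u_n)\leq A_*/n$ by \eqref{eq:tail}. This proves (3).
\end{proof}

\begin{proposition}\label{prop:key}
Let $T>0$. There is $c>0$ such that, for $|\xi|\leq T$, $n\geq1$ and $\varphi\in\Cc^\alpha(\P^{d-1})$,
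$$\Big|\E\big(e^{i\xi Z_n}\varphi(S_nx)\big)-e^{-n\varrho^2\xi^2/2}\,\oP^n\varphi(x)\Big|\lesssim|\xi|\,e^{-cn\xi^2}\norm\varphi_{\Cc^\alpha}.$$
\end{proposition}

\begin{proof}
Assume that $\norm\varphi_{\Cc^\alpha}\leq1$ and put $f:=e^{i\xi u_n}\varphi$. By \eqref{eq:iterate}, the expectation equals $\oP_\xi^nf(x)$. So the difference to be estimated is
\begin{equation}\label{eq:split}
\big(\oP_\xi^n-e^{-n\varrho^2\xi^2/2}\,\oP^n\big)f(x)+e^{-n\varrho^2\xi^2/2}\,\oP^n(f-\varphi)(x).
\end{equation}
Since $s\mapsto e^{i\xi s}$ is $|\xi|$-Lipschitz, parts (1) and (2) of Lemma \ref{lemma:truncation} give
$$\norm f_{\Cc^\alpha}\leq1+|\xi|\,\norm{u_n}_{\Cc^\alpha}\lesssim1+|\xi|\sqrt n\qquad\text{and}\qquad|\oP^n(f-\varphi)(x)|\leq|\xi|\,\E|u_n(S_nx)|\lesssim|\xi|.$$
By Lemma \ref{lemma:comparison}, the modulus of \eqref{eq:split} is therefore
$$\lesssim|\xi|\,(1+|\xi|\sqrt n)\,e^{-cn\xi^2}+|\xi|\,e^{-n\varrho^2\xi^2/2}.$$
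As $1+|\xi|\sqrt n\lesssim e^{cn\xi^2/2}$, the proposition follows with a smaller $c$.
\end{proof}

\section{Berry-Esseen bound}\label{sec:BE}

We now prove Theorem \ref{thm:BE}. Taking real and imaginary parts, and then positive and negative parts, does not increase the H\"older norm. So we may assume that $\varphi\geq0$ and $\norm\varphi_{\Cc^\alpha}\leq1$. Define a finite signed measure on $\R$ by
$$\Delta_n(B):=\E\Big(\mathbf 1_B\Big(\frac{\sigma(S_n,x)+u(S_nx)-n\gamma}{\sqrt n}\Big)\varphi(S_nx)\Big)-\frac{\nu(\varphi)}{\sqrt{2\pi}\,\varrho}\int_Be^{-\frac{s^2}{2\varrho^2}}\,\diff s.$$
The quantity to be bounded is $\big|\int_J\psi\,\diff\Delta_n\big|$.

\subsection{The case $\psi=\mathbf 1$}
This is where Esseen's inequality is used.

\begin{proposition}\label{prop:intervals}
For every interval $J\subset\R$, we have $|\Delta_n(J)|\lesssim1/\sqrt n$.
\end{proposition}

\begin{proof}
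Consider the positive measures
$$m_1(B):=\E\big(\mathbf 1_B(Z_n)\varphi(S_nx)\big)\qquad\text{and}\qquad m_2:=\oP^n\varphi(x)\cdot\Nc(0;n\varrho^2).$$
Both have mass $\oP^n\varphi(x)\leq1$, and the density of $m_2$ is $O(1/\sqrt n)$. Proposition \ref{prop:key} says precisely that $|\phi_{m_1}(\xi)-\phi_{m_2}(\xi)|\lesssim|\xi|e^{-cn\xi^2}$ for $|\xi|\leq T$. Lemma \ref{lemma:Esseen} with $T=\xi_0$ gives
$$\big|m_1(\sqrt nJ)-m_2(\sqrt nJ)\big|\lesssim\int_\R e^{-cn\xi^2}\,\diff\xi+\frac1{\sqrt n}\lesssim\frac1{\sqrt n}.$$
To pass from $m_1(\sqrt nJ)-m_2(\sqrt nJ)$ to $\Delta_n(J)$, we replace $u_n$ by $u$ and $\oP^n\varphi(x)$ by $\nu(\varphi)$. The first change costs $O(1/n)$ by Lemma \ref{lemma:truncation}(3), and the second costs $O(\tau^n)$ by \eqref{eq:gap}.
\end{proof}

\subsection{The case of general $\psi$}
It remains to write $\psi$ as a superposition of indicator functions of half-lines.

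\begin{proof}[End of the proof of Theorem \ref{thm:BE}]
Since $\psi'$ is integrable, the limit $\psi(-\infty)$ exists and $\psi(t)=\psi(-\infty)+\int_{-\infty}^t\psi'(s)\,\diff s$. By Fubini's theorem,
$$\int_J\psi\,\diff\Delta_n=\psi(-\infty)\,\Delta_n(J)+\int_\R\psi'(s)\,\Delta_n\big(J\cap(s,\infty)\big)\,\diff s.$$
Each set $J\cap(s,\infty)$ is an interval, possibly empty. By Proposition \ref{prop:intervals}, the right hand side has modulus $\lesssim(\norm\psi_\infty+\norm{\psi'}_{L^1})/\sqrt n$.
\end{proof}

\section{Local Limit Theorem}\label{sec:LLT}

We turn to Theorem \ref{thm:LLT}. In this section, constants may also depend on the test functions. For a bounded continuous function $\Phi$ on $\R\times\P^{d-1}$ which is integrable for $\diff s\,\diff\nu(w)$, set
$$\Ac_n(\Phi):=\sqrt{2\pi n}\,\varrho\,\E\big(\Phi(t+Z_n,S_nx)\big),\qquad\Gc_n(\Phi):=e^{-\frac{t^2}{2\varrho^2n}}\int_{\R\times\P^{d-1}}\Phi(s,w)\,\diff s\,\diff\nu(w)$$
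and
$$\Dc_n(\Phi):=\sup_{t,x,u}\big|\Ac_n(\Phi)-\Gc_n(\Phi)\big|.$$
The functionals $\Ac_n$ and $\Gc_n$ are linear and positive, and $\Dc_n$ is a seminorm. By Lemma \ref{lemma:truncation}(3), replacing $u_n$ by $u$ changes $\Ac_n(\Phi)$ by $O(1/\sqrt n)$. So we have to show that $\Dc_n(\Phi)\to0$ when $\Phi$ has compact support.

Let $\Fc$ be the space of real continuous integrable functions on $\R$ whose Fourier transform has compact support. By Fourier inversion, its elements vanish at infinity. It is stable under translations and products.

\begin{proposition}\label{prop:product}
If $\Phi(s,w)=h(s)\varphi(w)$ with $h\in\Fc$ and $\varphi\in\Cc^\alpha(\P^{d-1})$, then $\Dc_n(\Phi)\to0$.
\end{proposition}

\begin{proof}
Choose $T$ such that $\widehat h$ is supported in $[-T,T]$. Let $W_n$ be a random variable with law $\Nc(0;n\varrho^2)$. By Fourier inversion,
\begin{multline*}
\E\big(h(t+Z_n)\varphi(S_nx)\big)-\oP^n\varphi(x)\,\E\big(h(t+W_n)\big)\\
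=\frac1{2\pi}\int_{-T}^T\widehat h(\xi)e^{it\xi}\Big[\E\big(e^{i\xi Z_n}\varphi(S_nx)\big)-e^{-n\varrho^2\xi^2/2}\,\oP^n\varphi(x)\Big]\diff\xi.
\end{multline*}
By Proposition \ref{prop:key}, this has modulus $\lesssim\int_\R|\xi|e^{-cn\xi^2}\diff\xi\lesssim1/n$. Multiplying by $\sqrt{2\pi n}\,\varrho$ and using \eqref{eq:gap}, we obtain
$$\Ac_n(\Phi)=\nu(\varphi)\int_\R h(s)\,e^{-\frac{(s-t)^2}{2\varrho^2n}}\,\diff s+O\Big(\frac1{\sqrt n}\Big).$$
The function $y\mapsto e^{-y^2/2}$ is $1$-Lipschitz with values in $[0,1]$. Hence
$$\Dc_n(\Phi)\lesssim\int_\R|h(s)|\min\Big(1,\frac{|s|}{\varrho\sqrt n}\Big)\,\diff s+\frac1{\sqrt n},$$
which tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLT}]
The function
$$h_0(s):=\frac{\sin^2s+\sin^2(\sqrt2\,s)}{s^2},\qquad h_0(0):=3,$$
belongs to $\Fc$, is strictly positive, and attains its maximum only at $0$. We also regard it as a function on $\R\times\P^{d-1}$. Let $\Bc$ be the algebra of finite sums of products $h(s)\varphi(w)$ with $h\in\Fc$ and $\varphi\in\Cc^\alpha(\P^{d-1})$ real. It contains $h_0(s-s_0)$ and $h_0(s)\,d(w,w_0)$ for all $s_0$ and $w_0$, so it separates points and has no common zero. By the Stone-Weierstrass theorem, $\Bc$ is uniformly dense in the space of real continuous functions on $\R\times\P^{d-1}$ vanishing at infinity.

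Let $\Phi$ be continuous with compact support. We may assume that it is real. Given $\varepsilon>0$, choose $\Psi\in\Bc$ with $|\Phi/h_0-\Psi|\leq\varepsilon$, that is, $|\Phi-h_0\Psi|\leq\varepsilon h_0$. By positivity of $\Ac_n$ and $\Gc_n$,
$$\Dc_n(\Phi)\leq\Dc_n(h_0\Psi)+\varepsilon\sup_{t,x,u}\big(\Ac_n(h_0)+\Gc_n(h_0)\big)\leq\Dc_n(h_0\Psi)+\varepsilon\,\Dc_n(h_0)+2\varepsilon\norm{h_0}_{L^1}.$$
Both $h_0\Psi$ and $h_0$ lie in $\Bc$, so Proposition \ref{prop:product} gives $\limsup_n\Dc_n(\Phi)\leq2\varepsilon\norm{h_0}_{L^1}$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} P. G. Barrientos and D. Malicet, \textit{Limit theorems for random matrix products with a simple top Lyapunov exponent}, arXiv:2610.12678.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \textit{Random walks on reductive groups}, Ergebnisse der Mathematik und ihrer Grenzgebiete 62, Springer, 2016.

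\bibitem{BL} P. Bougerol and J. Lacroix, \textit{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem{Breiman} L. Breiman, \textit{Probability}, Addison-Wesley, 1968.

\bibitem{CSXZ} Z.-J. Cai, Q.-M. Shao, H. Xiao and Z.-S. Zhang, \textit{Berry-Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment}, arXiv:2610.33342.

\bibitem{DKW:coeff} T.-C. Dinh, L. Kaufmann and H. Wu, \textit{Berry-Esseen bound and Local Limit Theorem for the coefficients of products of random matrices}, arXiv:2110.09032.

\bibitem{DKW:targets} T.-C. Dinh, L. Kaufmann and H. Wu, \textit{Berry-Esseen bounds with targets and Local Limit Theorems for products of random matrices}, arXiv:2111.14109.

\bibitem{GQX} I. Grama, J.-F. Quint and H. Xiao, \textit{A zero-one law for invariant measures and a local limit theorem for coefficients of random walks on the general linear group}, arXiv:2009.11593.

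\bibitem{Guivarch} Y. Guivarc'h, \textit{Produits de matrices al\'eatoires et applications aux propri\'et\'es g\'eom\'etriques des sous-groupes du groupe lin\'eaire}, Ergodic Theory Dynam. Systems 10 (1990), 483--512.

\bibitem{HH} H. Hennion and L. Herv\'e, \textit{Limit theorems for Markov chains and stochastic properties of dynamical systems by quasi-compactness}, Lecture Notes in Math. 1766, Springer, 2001.

\bibitem{LePage} \'E. Le Page, \textit{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, in Probability measures on groups, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem{Petrov} V. V. Petrov, \textit{Sums of independent random variables}, Springer, 1975.

\bibitem{XGL:cocycle} H. Xiao, I. Grama and Q. Liu, \textit{Berry-Esseen bound and precise moderate deviations for products of random matrices}, J. Eur. Math. Soc. 24 (2022), 2691--2750.

\bibitem{XGL:coeff} H. Xiao, I. Grama and Q. Liu, \textit{Limit theorems for the coefficients of random walks on the general linear group}, arXiv:2111.10569.

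\bibitem{XGL:positive} H. Xiao, I. Grama and Q. Liu, \textit{Edgeworth expansion and large deviations for the coefficients of products of positive random matrices}, arXiv:2209.03158.

\bibitem{XGL:edgeworth} H. Xiao, I. Grama and Q. Liu, \textit{Edgeworth expansion for the coefficients of random walks on the general linear group}, arXiv:2209.03623.

\bibitem{XGL:moderate} H. Xiao, I. Grama and Q. Liu, \textit{Moderate deviations and local limit theorems for the coefficients of random walks on the general linear group}, arXiv:2209.04628.

\end{thebibliography}

\end{document}
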